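\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\frX}{\mathfrak{X}}
\DeclareMathOperator{\diag}{diag}
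\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Edge universality for deformed Wigner matrices]
{A Short Proof of Edge Universality\\ for Deformed Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a real symmetric Wigner matrix and $V$ an independent diagonal matrix whose eigenvalues are of the same order. Lee and Schnelli proved, for a large class of $V$, that the largest eigenvalue of $W+V$ has Tracy--Widom fluctuations. We give a short proof of their theorem. Each row receives a weight, and weight zero deletes the row. Taylor's formula shows that, to leading order, the weights affect the law of the centered largest eigenvalue only through the sum of their squares and the sum of their cubes. A GOE matrix of smaller size matches these two sums. The local law that we need is proved as well, by adding one row at a time. No universality theorem, rigidity estimate or Dyson Brownian motion is used.
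\end{abstract}

\maketitle

\section{Introduction}

Tracy and Widom~\cite{TW} showed that the largest eigenvalue of an $N\times N$ matrix from the Gaussian orthogonal ensemble (GOE) satisfies
\begin{equation}\label{TW}
\lim_{N\to\infty}\P\big(N^{2/3}(\mu_1^{\GOE}-2)\le s\big)=F_1(s)\,,\qquad (s\in\R)\,,
\end{equation}
where $F_1$ is a continuous distribution function. The same limit holds for Wigner matrices~\cite{So,TV,EYY}. This paper concerns deformed Wigner matrices
\[
H=\lambda_0V+W\,,
\]
where $W$ is a Wigner matrix, $V=\diag(v_i)$ is independent of $W$, and the two terms may be of the same order. The limiting spectral distribution is then the deformed semicircle law~\cite{P}. Both the location of its upper edge and the scale of the fluctuations there depend on $V$.

For complex Gaussian $W$ the edge statistics can be extracted from determinantal formulas~\cite{J,S,CP}. The real symmetric case was settled by Lee and Schnelli~\cite{LS}. They follow the Green function along a flow from $H$ to the GOE, expand its drift to fourth order, and show by a series of ``optical theorems'' that all large terms cancel. Knowles and Yin~\cite{KY} extended the result to non-diagonal $V$. A second route uses the local relaxation of Dyson Brownian motion at the edge; see~\cite{LSSY}, and~\cite{LY,AEKS} for much more general models. Recently Bourgade and Huang~\cite{BH} characterized the Airy process by its loop equations, by solving a Calogero--Moser--Sutherland system, which gives a third general route to edge universality. Each of these approaches also needs a local law, which is proved separately.

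In the present paper we prove the theorem of Lee and Schnelli directly from~\eqref{TW} and two classical moment inequalities. The argument works whenever the entries of $\lambda_0V$ stay a fixed distance below the critical point $\zeta$ that determines the edge; see Theorem~\ref{thm det}.

The difficulty is that $N$ diagonal entries must each be changed by an amount of order one, while a single such change already moves the edge statistics by about $N^{-1/3}$. We deal with it by a choice of coordinates. Give row $a$ the \emph{weight} $x_a=(\zeta-\lambda_0v_a)^{-1}$, so that weight zero corresponds to $v_a=-\infty$, that is, to deleting the row and its column. Let $\Phi(x)$ be a smoothed version of the probability that the centered largest eigenvalue lies below a given level. Three facts come from Schur's formula:
\begin{itemize}
\item[(i)] each derivative of $\Phi$ gains a factor of about $N^{-1/3}$;
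\item[(ii)] the first derivative in $x_a$ vanishes at $x_a=0$;
\item[(iii)] up to negligible errors, the second and third derivatives at weight zero are the same for all rows, Gaussian or not.
\end{itemize}
Thus row $a$ contributes $x_a^2\Phi_2+x_a^3\Phi_3+o(N^{-1})$ to $\Phi$, with coefficients that do not depend on $a$. We switch off the rows of $H$ one by one and switch on Gaussian rows of equal weight, keeping $\sum x_a^2$ and $\sum x_a^3$ constant up to bounded errors. The two constraints fix the number and the weight of the new rows, and we arrive at a GOE matrix of smaller size. The coefficients $\Phi_2$ and $\Phi_3$ never have to be evaluated, so there is no cancellation between them to verify.

Several ingredients have precedents. Comparing smoothed counting functions by a Lindeberg replacement goes back to~\cite{TV,EYY}, and whole columns were replaced by Pillai and Yin~\cite{PY}. Lee and Schnelli~\cite{LS} noticed that terms of equal order in their expansion carry equal powers of $x_a$. The closest earlier scheme is that of Fan and Johnstone~\cite{FJ} for sample covariance matrices. They swap population eigenvalues one at a time until only zero and one other value remain, and they estimate each swap by extending the Lee--Schnelli expansion. Here (i)--(iii) and the two conserved sums take the place of that expansion. Our proof of the local law is a discrete version of the method of stochastic characteristics~\cite{SW,AH}, with the size of the matrix as time. Moving the spectral parameter with every added vector is also the idea of the barrier method of~\cite{BSS}.

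Section~\ref{sec:main} contains the model and the results, and Section~\ref{sec:prelim} the notation and the two moment inequalities. The weights are introduced in Section~\ref{sec:weights}. In Section~\ref{sec:proof} we deduce the main results from a comparison statement and the local law. These are proved in Sections~\ref{sec:comparison} and~\ref{sec:local}.

\section{Definition and Main Result}\label{sec:main}

\subsection{Definition of the model}

\begin{definition}\label{def wigner}
A Wigner matrix is a real symmetric $N\times N$ matrix $W$ whose entries $(w_{ij})_{i\le j}$ are independent and centered and satisfy, for constants $c_p$ independent of $N$,
\begin{equation}\label{moments}
\E w_{ij}^2=\frac1N\quad(i\ne j)\,,\qquad\quad \E|w_{ij}|^p\le \frac{c_p}{N^{p/2}}\quad(\text{all } i,j \text{ and } p\ge2)\,.
\end{equation}
It is a GOE matrix if the entries are Gaussian and $\E w_{ii}^2=2/N$.
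\end{definition}

Let $V=\diag(v_1,\dots,v_N)$ be real, either deterministic or independent of $W$, and let $\lambda_0\ge0$. We write $\mu_1$ for the largest eigenvalue of $H=\lambda_0V+W$ and put $\widehat\nu=N^{-1}\sum_i\delta_{v_i}$. For a measure $\nu$ let $m_\nu(z)=\int(v-z)^{-1}\dd\nu(v)$, and let $I_\nu$ be the convex hull of its support. The hypotheses of~\cite{LS} are the following.

\begin{assumption}\label{A1}
There are a compactly supported probability measure $\nu$ and $\alpha_0,\beta_0>0$ with this property. For each compact subset $\caD$ of the closed upper half plane with $\dist(\caD,\supp\nu)>0$ there is $C$ such that, for large $N$,
\[
\P\Big(\sup_{z\in\caD}|m_{\widehat\nu}(z)-m_\nu(z)|\le CN^{-\alpha_0}\Big)\ge1-N^{-\beta_0}\,.
\]
\end{assumption}

\begin{assumption}\label{A2}
There are $\varpi,\beta_1>0$ such that
\[
\inf_{y\in I_\nu}\int\frac{\dd\nu(v)}{(v-y)^2}\ge(1+\varpi)\lambda_0^2\,,
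\]
and such that $\widehat\nu$ satisfies the same inequality with probability at least $1-N^{-\beta_1}$ for large $N$.
\end{assumption}

\subsection{Deformed semicircle law}
Let $\zeta$ be the unique number larger than $\lambda_0\max_iv_i$ with
\begin{equation}\label{zeta}
\int\frac{\dd\widehat\nu(v)}{(\zeta-\lambda_0v)^2}=1\,.
\end{equation}
The centering and scaling constants are
\begin{equation}\label{constants}
\widehat E_+=\zeta+\int\frac{\dd\widehat\nu(v)}{\zeta-\lambda_0v}\,,\qquad\quad
\gamma_0=\bigg(\int\frac{\dd\widehat\nu(v)}{(\zeta-\lambda_0v)^3}\bigg)^{-1/3}.
\end{equation}
By Assumption~\ref{A2} and monotone convergence, equation~\eqref{zeta} with $\nu$ in place of $\widehat\nu$ has a unique solution $\zeta_\infty>\lambda_0\max\supp\nu$. Put $E_+=\zeta_\infty+\int(\zeta_\infty-\lambda_0v)^{-1}\dd\nu(v)$. By~\cite{B}, this is the upper endpoint of the support of the deformed semicircle law, the free convolution of the semicircle law with the law of $\lambda_0v$ under $\nu$. We use only the formula for $E_+$.

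\subsection{Main result}

\begin{theorem}[Lee and Schnelli~\cite{LS}]\label{thm main}
Let $W$ be a Wigner matrix, and let $V$ and the constant $\lambda_0\ge 0$ satisfy Assumptions~\ref{A1} and~\ref{A2}. Then
\begin{equation}\label{eq main}
\lim_{N\to\infty}\P\big(\gamma_0N^{2/3}(\mu_1-\widehat E_+)\le s\big)=F_1(s)\,,\qquad(s\in\R)\,,
\end{equation}
and $\widehat E_+\to E_+$ in probability.
\end{theorem}

We deduce it from a statement in which $\widehat\nu$ need not converge and $\lambda_0$ may depend on $N$ in any way.

\begin{theorem}\label{thm det}
Fix $L\ge1$ and $s\in\R$, and let $W$ be a Wigner matrix. Then~\eqref{eq main} holds uniformly over all deterministic $V$ and $\lambda_0\ge0$ with
\begin{equation}\label{gap}
\zeta-\lambda_0\max_iv_i\ge 1/L\,.
\end{equation}
\end{theorem}

\begin{remark}
In~\cite{LS}, Assumption~\ref{A1} is written for $\caD\subset\C^+$ with $\dist(\caD,\supp\nu)>0$. The distance condition has content only if $\caD$ may meet the real axis, and the theorem requires this reading. Indeed, take $\lambda_0=1$ and $\nu=\delta_0$, with $\lfloor N^{9/10}\rfloor$ of the $v_i$ equally spaced in $[0,10]$ and the others zero. Both assumptions then hold for $\caD$ in the open half plane, yet $\widehat E_+>10$ and $E_+=2$.

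Couplings $\lambda_0\to0$ are also considered in~\cite{LS}, where~\eqref{gap} is recorded in the remark following the main theorem. Theorem~\ref{thm det} covers this case. For instance, if $V$ is bounded, then $\zeta\to1$, so~\eqref{gap} holds and $\widehat E_+,E_+\to2$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $N$ is large. Constants $C$ may change from line to line. They may depend on $L$, $(c_p)$ and the constants in the hypotheses of the statement at hand, and all estimates are uniform in the remaining parameters.

An event holds \emph{with high probability} if, for every $D$, its probability is at least $1-N^{-D}$ for large $N$. As in~\cite{LS}, we write $X\prec Y$ or $X=\caO(Y)$ if, for every $\epsilon>0$, we have $|X|\le N^\epsilon Y$ with high probability. If $Y\ge N^{-C}$ is deterministic and $\E|X|^2\le N^C$, then $X\prec Y$ implies $\E|X|\prec Y$ by the Cauchy--Schwarz inequality.

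We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms. For a real symmetric $A$ and $\im z>0$, the resolvent $R=(z-A)^{-1}$ satisfies
\begin{equation}\label{ward}
\|R\|\le\frac1{\im z}\,,\qquad\quad \|R\|_{\HS}^2=-\frac{\im\Tr R}{\im z}\,.
\end{equation}

\subsection{Large deviation estimates}
Let $p\ge2$. Let $w,w'$ be vectors whose entries are all independent and centered, with variance $1/N$ and the moment bounds in~\eqref{moments}. For every deterministic complex matrix $B$,
\begin{equation}\label{LDE}
\big\|w^TBw-N^{-1}\Tr B\big\|_p+\big\|w^TBw'\big\|_p\le C_pN^{-1}\|B\|_{\HS}\,.
\end{equation}
This follows from \cite[Lemma~B.26]{BS}, applied to $w$ and to $(w,w')$. For martingale differences $(\xi_j)$, the inequalities of Burkholder~\cite{Bu} and Minkowski give
\begin{equation}\label{burkholder}
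\Big\|\sum_j\xi_j\Big\|_p^2\le C_p\sum_j\|\xi_j\|_p^2\,.
\end{equation}
Markov's inequality turns such bounds, valid for all $p$, into bounds with $\prec$.

\section{Reparametrization of the model}\label{sec:weights}

\subsection{Fixing of $V$}

\begin{lemma}\label{lem gap}
Under the assumptions of Theorem~\ref{thm main} there is $L$ such that~\eqref{gap} holds with probability tending to one. Moreover, $\widehat E_+\to E_+$ in probability.
\end{lemma}

\begin{proof}
The case $\lambda_0=0$ is trivial. Otherwise let $v_+=\max\supp\nu$, define $\epsilon>0$ by $\zeta_\infty/\lambda_0=v_++3\epsilon$, and put $y=v_++\epsilon+1/\lambda_0$. The following statements hold with probability tending to one. Apply Assumption~\ref{A1} to $\caD=[y-1/\lambda_0,\,y+1/\lambda_0]$. Each $v_i$ is a pole of $m_{\widehat\nu}$, so none lies in $\caD$. Hence $\int(v-y)^{-2}\dd\widehat\nu\le\lambda_0^2$, and $y\notin I_{\widehat\nu}$ by Assumption~\ref{A2}. Also $m_{\widehat\nu}(y)<0$, so $I_{\widehat\nu}$ lies to the left of $y$. Therefore $\max_i v_i<v_++\epsilon$.

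By Assumption~\ref{A1} and reflection, $m_{\widehat\nu}\to m_\nu$ in probability, uniformly on the disc of radius $\epsilon$ about $\zeta_\infty/\lambda_0$. The derivatives then converge inside the disc. Equation~\eqref{zeta} reads $m_{\widehat\nu}'(\zeta/\lambda_0)=\lambda_0^2$, and $m_\nu'$ is strictly decreasing on $(v_+,\infty)$. It follows that $\zeta\to\zeta_\infty$, which gives~\eqref{gap}, and that $\widehat E_+=\zeta-\lambda_0^{-1}m_{\widehat\nu}(\zeta/\lambda_0)\to E_+$.
\end{proof}

\subsection{Weights}
Let $I=\{0,1,\dots,2N\}$. Extend $W$ to a symmetric matrix indexed by $I$, with independent centered Gaussian new entries of variance $(1+\delta_{ij})/N$. The rows $N+1,\dots,2N$ will form the GOE matrix, and row $0$ serves as a reference. For a vector of weights $x\in[0,\infty)^I$ put
\[
\bar x=\frac1N\sum_ax_a\,,\qquad P_2(x)=\sum_ax_a^2\,,\qquad P_3(x)=\sum_ax_a^3\,,
\]
and define a matrix indexed by $\supp x=\{a:x_a>0\}$ by
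\begin{equation}\label{K}
K(x)=\big(w_{ab}-(x_a^{-1}+\bar x)\delta_{ab}\big)_{a,b\in\supp x}\,.
\end{equation}
Its eigenvalues are $\mu_1(x)\ge\mu_2(x)\ge\cdots$. We call $x$ \emph{critical} if
\begin{equation}\label{critical}
x\in[0,L]^I\,,\qquad\quad N-C\le P_2(x)\le N\,.
\end{equation}
The constant $C$ is fixed but arbitrary, so $x$ remains critical when a bounded number of its weights are set to zero.

If $V$ satisfies~\eqref{gap}, let $x^H_a=(\zeta-\lambda_0v_a)^{-1}$ for $1\le a\le N$, and $x^H_a=0$ otherwise. By~\eqref{zeta} and~\eqref{constants}, $x^H$ is critical and
\begin{equation}\label{start}
K(x^H)=H-\widehat E_+\,,\qquad P_2(x^H)=N\,,\qquad P_3(x^H)=N\gamma_0^{-3}\,.
\end{equation}

\subsection{Green function estimates}
For $\im z>0$ let $G(z)=G(z,x)$ be the matrix $(z-K(x))^{-1}$, extended by zeros to $I\times I$, and let $m(z)=N^{-1}\Tr G(z)$. With $X=\diag(x_a)$ we have
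\begin{equation}\label{det}
G=\big(1+X(z+\bar x-W)\big)^{-1}X\,,\qquad
J(z,x):=\det\big(1+X(z+\bar x-W)\big)=\det(z-K(x))\prod_{a\in\supp x}x_a\,.
\end{equation}
Thus $J$ is a polynomial in $x$ without zeros in $[0,\infty)^I$.

Suppose that $x$ vanishes on a set $T$ of two indices. Define the $2\times2$ matrix
\begin{equation}\label{Q}
Q(z)=\big(z+\bar x-W-WG(z,x)W\big)_{TT}\,.
\end{equation}
Let $x'$ arise from $x$ by giving the two indices the weights $s$ and $t$. Put $S=\diag(s,t)$ and $z'=z+(s+t)/N$. For $s,t>0$, the block of $z-K(x')$ on $\supp x$ is $z'-K(x)$, and its Schur complement is $S^{-1}+Q(z')$. Hence
\begin{equation}\label{schur}
J(z,x')=J(z',x)\det\big(1+SQ(z')\big)\,,\qquad\quad G(z,x')_{TT}=\big(1+SQ(z')\big)^{-1}S\,.
\end{equation}
By continuity this holds for all $s,t\ge0$.

The next statement is proved in Section~\ref{sec:local}.

\begin{proposition}[Local law at the edge]\label{prop local}
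For critical $x$, $\im z>0$ and $|z|\le CN^{-2/3}$,
\[
m(z)-\bar x\prec\frac1{N\im z}\,.
\]
\end{proposition}

From now on we fix
\[
\eta=N^{-7/10}\,,\qquad \Psi=\frac1{N\eta}=N^{-3/10}\,,\qquad \caE=\{z:\ |z|\le CN^{-2/3},\ \im z\ge\eta/2\}\,,
\]
where $C$ is again arbitrary. The exponent is chosen so that $\eta\ll N^{-2/3}$ and $N\Psi^4\ll1$.

\begin{corollary}\label{cor local}
Let $x$ be critical. Then
\[
\sup_{z\in\caE}|m(z)-\bar x|\prec\Psi\,,\qquad \sup_{z\in\caE}\|Q(z)\|\prec\Psi\,,\qquad \sup_{z\in\caE}\max_{i,j}|G_{ij}(z)-x_i\delta_{ij}|\prec\Psi\,,
\]
where in the second bound $T$ is any pair of indices on which $x$ vanishes.
\end{corollary}

\begin{proof}
With high probability all three quantities are $N^C$-Lipschitz on $\caE$. By a union bound over a net it suffices to treat a fixed $z$. The first bound is Proposition~\ref{prop local}. With~\eqref{ward} it gives $N^{-1}\|G\|_{\HS}\prec\Psi$. The matrix $G$ is independent of the rows in $T$, so~\eqref{LDE} gives $(WGW)_{ab}=m\delta_{ab}+\caO(\Psi)$ for $a,b\in T$. Since $z,w_{ab}\prec\Psi$, the second bound follows. For the third, choose $T\supset\{i,j\}$, set the weights on $T$ to zero, and insert the second bound into~\eqref{schur}.
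\end{proof}

\section{Proof of Main results}\label{sec:proof}

\subsection{Counting eigenvalues}
Let $|E|\le CN^{-2/3}$. We approximate $\caN(E)=\#\{j:\mu_j(x)>E\}$ by
\begin{equation}\label{frX}
\frX(x)=\sum_j\chi(E-\mu_j(x))\,,\qquad\quad \chi(u)=\frac1\pi\big(2\arg(u+\ii\eta)-\arg(u+2\ii\eta)\big)\,,
\end{equation}
with arguments in $(0,\pi)$. Combining two arguments makes the tails of $\chi$ cubic, so no cutoff is needed. Fix a smooth function $F:\R\to[0,1]$ that equals $1$ on $(-\infty,1/3]$ and $0$ on $[2/3,\infty)$, and put
\[
\Phi_E(x)=\E F(\frX(x))\,.
\]

\begin{lemma}\label{lem count}
Let $x$ be critical and $\ell=N^{-17/25}$. Then
\[
\P(\mu_1(x)\le E-\ell)-o(1)\le\Phi_E(x)\le\P(\mu_1(x)\le E+\ell)+o(1)\,.
\]
\end{lemma}

\begin{proof}
We have $\chi(u)+\chi(-u)=1$. For $u>0$ and $t=\eta/u$ we have $\pi\chi(u)=2\arctan t-\arctan2t$, and the $t$-derivative of this function is $6t^2/((1+t^2)(1+4t^2))$. Hence $0\le\chi\le1$ and $|\chi(u)-\mathbf 1(u<0)|\le(\eta/|u|)^3$. By Proposition~\ref{prop local},
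\[
\sum_{j:\,|E-\mu_j|\ge\ell}\frac{\eta^3}{|E-\mu_j|^3}\le\frac{\eta^3}{\ell^3}\sum_j\frac{2\ell^2}{(E-\mu_j)^2+\ell^2}=\frac{2\eta^3}{\ell^3}\,N\ell\,|\im m(E+\ii\ell)|\prec N^{-3/50}\,.
\]
So $\caN(E+\ell)-1/3\le\frX\le\caN(E-\ell)+1/3$ with high probability, and the lemma follows.
\end{proof}

\subsection{Comparison of weights and proof of the theorems}
The following proposition is proved in Section~\ref{sec:comparison}.

\begin{proposition}[Comparison of weights]\label{prop comparison}
Let $x^{(0)},\dots,x^{(n)}$, with $n\le2N$, be critical vectors in which the index $0$ has weight zero. Suppose that consecutive vectors differ in one coordinate and that $|P_3(x^{(k)})-P_3(x^{(0)})|\le C$ for all $k$. Then, for $|E|\le CN^{-2/3}$,
\[
\Phi_E(x^{(n)})-\Phi_E(x^{(0)})\prec N^{-1/5}\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm det}]
Let $x=x^H$ and $r=\gamma_0^{-3}=P_3(x)/P_2(x)$. Then $r\le L$, and $r\ge1$ by Jensen's inequality. The numbers $x_a^3-rx_a^2$, $1\le a\le N$, lie in $[-L^3,L^3]$ and add up to zero. Order them so that all partial sums lie in $[-L^3,L^3]$: take a nonpositive term next if the current sum is nonnegative, and a positive term otherwise. (This is Steinitz's lemma in dimension one.)

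Set the weights $x_a$ to zero one at a time in this order. After each removal, and for as long as $P_2\le N-r^2$, give weight $r$ to the next unused index among $N+1,N+2,\dots$. The new weights do not contribute to $P_3-rP_2$, so at all times
\[
N-2L^2\le P_2\le N\,,\qquad\quad |P_3-rP_2|\le L^3\,.
\]
The final vector $y$ has $M=\lfloor N/r^2\rfloor\le N$ weights equal to $r$, all on Gaussian rows, and no other nonzero weights. Thus Proposition~\ref{prop comparison} applies. Used at $E\pm\ell$ together with Lemma~\ref{lem count}, it gives
\begin{equation}\label{sandwich}
\P(\mu_1(y)\le E-2\ell)-o(1)\le\P(\mu_1(x)\le E)\le\P(\mu_1(y)\le E+2\ell)+o(1)\,.
\end{equation}
By~\eqref{K}, $K(y)=\sqrt{M/N}\,W^{\GOE}-1/r-Mr/N$, where $W^{\GOE}$ is a GOE matrix of size $M$. Both $\sqrt{M/N}$ and $Mr/N$ equal $1/r+O(N^{-1})$, and $\gamma_0N^{2/3}/r=(N/r^2)^{2/3}$. Therefore
\[
\gamma_0N^{2/3}\mu_1(y)=(1+o(1))\,M^{2/3}(\mu_1^{\GOE}-2)+o(1)\,,
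\]
with deterministic error terms. Now take $E=s\gamma_0^{-1}N^{-2/3}$ in~\eqref{sandwich}. We have $\mu_1(x)=\mu_1-\widehat E_+$ by~\eqref{start}, and $N^{2/3}\ell\to0$. The claim follows from~\eqref{TW} and the continuity of $F_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Condition on $V$, and combine Lemma~\ref{lem gap} with Theorem~\ref{thm det}.
\end{proof}

\section{Proof of Proposition~\ref{prop comparison}}\label{sec:comparison}

Fix $E$ and write $\Phi=\Phi_E$. For a function $f$ of the spectral parameter $z$ put
\[
\langle f\rangle=\frac1\pi\im\big(2f(E+\ii\eta)-f(E+2\ii\eta)\big)\,.
\]
This functional vanishes on real constants and on $f(z)=z$. Let $\log J(z,x)$ be the branch that is continuous on $[0,\infty)^I$ and vanishes at $x=0$. Its imaginary part equals $\sum_j\arg(z-\mu_j(x))$. Indeed, by~\eqref{det} both are continuous arguments of $J$ along the ray $tx$, $0<t\le1$, and both tend to zero as $t\to0$. Hence
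\begin{equation}\label{logdet}
\frX(x)=\langle\log J(z,x)\rangle\,.
\end{equation}
In particular $\frX$ is smooth on the closed cube $[0,L]^I$, also where some weights vanish. With $A=z+\bar x-W$ we have $(1+XA)^{-1}=1-GA$ and $\|G\|\le1/\eta$. So the derivatives of $\frX$ of any fixed order are bounded by $N^C(1+\|W\|)^C$. This allows us to differentiate $\Phi$ under the expectation, and to take expectations in the bounds with $\prec$ below.

\subsection{Conservation of two sums}
The next lemma states the three facts from the introduction. We write $e_a$ for the coordinate vectors.

\begin{lemma}\label{lem two}
Let $a\ne0$, and let $x$ be critical with $x_a=x_0=0$. Put $\varphi(s,t)=\Phi(x+se_a+te_0)$ for $s,t\in[0,L]$. Then
\begin{itemize}
\item[(i)] $\partial_s^j\partial_t^k\varphi(s,t)\prec\Psi^{j+k}$ for $1\le j+k\le4$;
\item[(ii)] $\partial_s\varphi(0,t)=0$ for all $t$;
\item[(iii)] $\partial_s^k\varphi(0,0)=\partial_t^k\varphi(0,0)+\caO(\Psi^4)$ for $k=2,3$.
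\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop comparison}]
Join consecutive vectors by segments. The resulting path has length at most $2LN$. On each segment $P_2$ and $P_3$ are monotone, so the differences $P_k(x)-P_k(x^{(0)})$, $k=2,3$, stay bounded along the path. Write $\partial_a=\partial/\partial x_a$ and define, for $x_0=0$,
\[
\Phi_k(x)=\frac1{k!}\,\partial_0^k\Phi(x)\,,\qquad\quad
\widetilde\Phi(x)=\Phi(x)-\sum_{k=2,3}\Phi_k(x)\big(P_k(x)-P_k(x^{(0)})\big)\,.
\]
Consider a segment in the direction $e_a$. By (i), $\partial_a\Phi_3\prec\Psi^4$. By (ii), $\partial_a\Phi_2$ vanishes at $x_a=0$, so (i) gives $\partial_a\Phi_2\prec\Psi^4$ as well. Taylor's formula at $x_a=0$ and (i)--(iii) give
\[
\partial_a\Phi(x)=2x_a\Phi_2+3x_a^2\Phi_3+\caO(\Psi^4)\,.
\]
Here $\Phi_2$ and $\Phi_3$ are evaluated at $x_a=0$, but by the two preceding bounds they may be evaluated at $x$. Since $\partial_aP_k=kx_a^{k-1}$, we conclude that $\partial_a\widetilde\Phi\prec\Psi^4$. So $\widetilde\Phi$ changes by $\caO(N\Psi^4)=\caO(N^{-1/5})$ along the path. Finally, $\widetilde\Phi-\Phi\prec\Psi^2$ by~(i).
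\end{proof}

\subsection{Proof of Lemma~\ref{lem two}}

(i) Take $T=\{a,0\}$. Since $\partial_z\log J=Nm$, formulas~\eqref{schur} and~\eqref{logdet} give
\begin{equation}\label{increment}
\frX(x+se_a+te_0)-\frX(x)=\bigg\langle\int_0^{s+t}\Big(m\Big(z+\frac yN\Big)-\bar x\Big)\dd y+\log\det\Big(1+SQ\Big(z+\frac{s+t}N\Big)\Big)\bigg\rangle\,.
\end{equation}
Fix a small $\epsilon>0$. By Corollary~\ref{cor local}, with high probability $|m-\bar x|$ and $\|Q\|$ are at most $N^\epsilon\Psi$ on $\caE$. Consider complex $s,t$ with $|s|,|t|\le(4N^\epsilon\Psi)^{-1}$. The spectral parameter then moves by at most $\eta/2$, and $\|SQ\|\le1/4$. So the expression inside $\langle\cdot\rangle$ is holomorphic on this polydisc and bounded by a constant. By Cauchy's estimate its derivatives of order $k\ge1$ on $[0,L]^2$ are $O((N^\epsilon\Psi)^k)$. The chain rule gives~(i).

\smallskip
(ii) For this part let $x\in[0,L]^I$ be any vector with $x_a=0$. Put
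\[
u=m-\bar x\,,\qquad\quad q=z+\bar x-w_{aa}-\sum_{i,j}w_{ai}G_{ij}w_{ja}\,,
\]
and let a dot denote $N^{-1}\partial_z$. Schur's formula for the single index $a$ gives, as in~\eqref{increment},
\[
\frX(x+se_a)-\frX(x)=\Big\langle\int_0^su(z+y/N)\,\dd y+\log\big(1+sq(z+s/N)\big)\Big\rangle\,.
\]
The first three derivatives at $s=0$ are
\begin{equation}\label{derivatives}
\frX_1=\langle u+q\rangle\,,\qquad \frX_2=\langle\dot u+2\dot q-q^2\rangle\,,\qquad \frX_3=\langle\ddot u+3\ddot q-6q\dot q+2q^3\rangle\,.
\end{equation}
Both $G$ and $\frX(x)$ are independent of row $a$. The expectation of $u+q$ over this row equals $z$, and $\langle z\rangle=0$. Hence $\partial_a\Phi(x)=\E[F'(\frX(x))\frX_1]=0$.

\smallskip
(iii) Let $x$ be as in the lemma. The second and third derivatives of $F(\frX(x+se_a))$ at $s=0$ are
\begin{equation}\label{chain}
F'\frX_2+F''\frX_1^2\qquad\text{and}\qquad F'\frX_3+3F''\frX_1\frX_2+F'''\frX_1^3\,,
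\end{equation}
with the derivatives of $F$ taken at $\frX(x)$. The derivatives in the direction $e_0$ are given by the same expressions, with row $0$ in place of row $a$. Condition on the entries outside these two rows and columns. It suffices to show that, up to $\caO(\Psi/N)$, the conditional expectations of~\eqref{chain} do not depend on the law of the row. Note that $\Psi/N\le\Psi^4$.

Write $w_i=w_{ai}$. Call a \emph{form} a variable $c+Z$ with
\[
Z=\beta w_{aa}+\sum_{i,j\notin T}B_{ij}\Big(w_iw_j-\frac{\delta_{ij}}N\Big)\,,\qquad c\prec\Psi\,,\quad|\beta|\le1\,,\quad B_{ij}=B_{ji}\prec\Psi+\delta_{ij}\,,
\]
where the real coefficients $c,\beta,B$ are fixed by the conditioning. Call the form \emph{small} if in addition $\beta=0$ and $B_{ii}\prec\Psi$ for all $i$. By Corollary~\ref{cor local} and Cauchy's estimate, the real and imaginary parts of $u,\dot u,\ddot u,q,\dot q,\ddot q$ at $E+\ii\eta$ and $E+2\ii\eta$ are forms. The imaginary parts are small, because $w_{aa}$ and $x_i$ are real. When the imaginary part of a product is multiplied out, every term contains an imaginary part. So each expression in~\eqref{chain} is a linear combination, with bounded coefficients, of products of at most three forms, at least one of which is small.

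A single form has expectation $c$. For two forms,
\[
\E ZZ'=\frac2{N^2}\sum_{i\ne j}B_{ij}B'_{ij}+\sum_iB_{ii}B'_{ii}\operatorname{Var}(w_i^2)+\beta\beta'\,\E w_{aa}^2\,.
\]
The first sum does not depend on the law of the row. The rest is $\caO(1/N)$, and it is $\caO(\Psi/N)$ if one form is small. This settles products of two forms. In a product of three forms such covariances are multiplied by some $c\prec\Psi$, so it remains to consider $\E ZZ'Z''$.

The entry $w_{aa}$ contributes $\beta\beta'\beta''\E w_{aa}^3=O(N^{-3/2})$ to it. The remainder is a sum over six indices of $B_{i_1j_1}B'_{i_2j_2}B''_{i_3j_3}$ times an expectation of size $O(N^{-3})$, which vanishes if some index value occurs only once. If three values occur twice each, the expectation is determined by the variances. This leaves $O(N^2)$ terms with at most two values. Those with an off-diagonal coefficient contribute $\caO(\Psi/N)$ in total. Those with only diagonal coefficients vanish unless all six indices agree, so they contribute $\caO(N^{-2})$. This proves~(iii).\qed

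\section{Proof of Proposition~\ref{prop local}}\label{sec:local}

We build the matrix one row at a time, and move the spectral parameter so that the error in the local law is a martingale plus a drift that Gronwall's argument can handle. Fix $\epsilon\in(0,1/6)$ and put
\[
\theta=N^{-\epsilon}\,,\qquad \delta=N^{-1/3+\epsilon}\,,\qquad \omega=(1+\ii)\delta\,,\qquad\text{so that}\quad N\delta^3\theta^3=1\,,\quad\delta\le\theta\,.
\]
Relabel $\supp x$ as $\{1,\dots,n\}$, where $n\le2N+1$. Let $H_k=(w_{ab}-x_a^{-1}\delta_{ab})_{a,b\le k}$, so that $K(x)=H_n-\bar x$. Define
\[
g_a=\frac{x_a}{1+\omega x_a}\,,\qquad h_a=\frac{|g_a|^2}N\,,\qquad \sigma_k=\frac1N\sum_{a\le k}g_a\,,\qquad d_k=1-\sum_{a\le k}h_a\,,\qquad z_k=\omega+\sigma_k\,.
\]
Since $\im g_a=-\delta|g_a|^2$, we have $\im z_k=\delta d_k$. Moreover $|g_a|^2\le x_a^2(1+\delta x_a)^{-2}\le x_a^2-\delta x_a^3$, and $P_3\ge P_2^{3/2}n^{-1/2}\ge N/2$ by H\"older's inequality. Hence $\delta/2\le d_k\le1$. In particular $d_{k-1}\le2d_k$, and comparison with integrals gives
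\begin{equation}\label{sums}
\sum_{j\le k}\frac{h_j}{d_j}\le C\log N\,,\qquad \sum_{j\le k}\frac{h_j}{d_j^2}\le\frac C{d_k}\,,\qquad \sum_{j\le k}\frac{h_j}{d_j^3}\le\frac C{d_k^2}\,.
\end{equation}
Put
\[
\Delta_k=\frac1N\Tr(z_k-H_k)^{-1}-\sigma_k\,,\qquad \Delta_0=0\,.
\]
In the first three steps we show that $\max_k|\Delta_k|\le\theta\delta$ with high probability.

\medskip
\textit{Step 1. Adding a row.} Fix $k\ge1$ and abbreviate $g=g_k$, $d=d_k$ and $w=(w_{ak})_{a<k}$. Let $R=(z_k-H_{k-1})^{-1}$ and $R_-=(z_{k-1}-H_{k-1})^{-1}$, so that $R_--R=(g/N)RR_-$. Put
\[
b=1+\frac1N\Tr R^2\,,\qquad Y=w_{kk}+w^TRw-\frac1N\Tr R\,,\qquad Z=w^TR^2w-\frac1N\Tr R^2\,.
\]
The Schur complement of $z_k-H_{k-1}$ in $z_k-H_k$ is $1/g-U$, where
\begin{equation}\label{U}
U=w_{kk}+w^TRw-\sigma_k=\Delta_{k-1}+Y-\frac gN\Big(1+\frac1N\Tr RR_-\Big)\,.
\end{equation}
With $\tilde b=(b+Z)/(1-gU)$, Schur's formula and the resolvent identity give
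\begin{align*}
\Tr(z_k-H_k)^{-1}&=\Tr R+\frac{1+w^TR^2w}{1/g-U}=\Tr R+g(b+Z)+g^2\tilde bU\,,\\
\Tr R_-&=\Tr R+g(b-1)+\frac{g^2}{N^2}\Tr R^2R_-\,.
\end{align*}
Subtracting, we obtain
\begin{equation}\label{step}
\Delta_k-\Delta_{k-1}=\frac gNZ+\frac{g^2}N\Big(\tilde bU-\frac1{N^2}\Tr R^2R_-\Big)\,.
\end{equation}

\medskip
\textit{Step 2. Size of the increment.} We work on the event $\Omega_k=\{|\Delta_{k-1}|\le\theta\delta\}$, which is determined by $H_{k-1}$. Since $-\im\sigma_{k-1}=\delta(1-d_{k-1})$, identity~\eqref{ward} gives
\[
1+\frac1N\|R_-\|_{\HS}^2=1+\frac{\delta(1-d_{k-1})-\im\Delta_{k-1}}{\delta d_{k-1}}\le\frac{1+\theta}{d}\,.
\]
Both $\|R\|$ and $\|R_-\|$ are at most $1/(\delta d)$. Also $R=(1-gR/N)R_-$ with $\|gR/N\|\le2L/(N\delta^2)=o(\theta)$. Therefore
\begin{equation}\label{b}
|b|\le1+\frac1N\|R\|_{\HS}^2\le\frac{1+2\theta}d\,.
\end{equation}
Let $\rho=(Nd)^{-1/2}$, and note that $\rho\le2\theta^{3/2}\delta$. By~\eqref{LDE} and~\eqref{b}, conditionally on $H_{k-1}$,
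\begin{equation}\label{YZ}
\|Y\|_p\le C_p\,\rho\,,\qquad\quad\|Z\|_p\le C_p\,\frac\rho{\delta d}\,.
\end{equation}
The bounds on $R$ and $R_-$ also give $N^{-2}|\Tr R^2R_-|\le2\rho^2/(\delta d)$ and, by~\eqref{U}, $U=\Delta_{k-1}+Y+O(\rho^2)$. Hence
\[
\tilde b-b=\frac{Z+gUb}{1-gU}\prec\frac{\rho}{\delta d}+\frac{|\Delta_{k-1}|}d\le\frac{3\theta^{3/2}}d\,.
\]
In particular $|\tilde b|\le(1+3\theta)/d$ with high probability. Then also, with high probability,
\[
|\tilde bU-bY|\le|\tilde b||\Delta_{k-1}|+|\tilde b-b||Y|+\frac{C\rho^2}d\le(1+4\theta)\frac{|\Delta_{k-1}|}d+\caO\Big(\frac{\rho^2}{\delta d}\Big)\,.
\]
Here $\rho^2/(\delta d)=\theta^3\delta^2/d^2$. Define
\[
\xi_k=\mathbf 1(\Omega_k)\,\frac{gZ+g^2bY}N\,,\qquad\quad \kappa_k=(1+4\theta)\frac{h_k}{d_k}\,.
\]
By~\eqref{step}, with high probability we have, for all $k$ such that $\Omega_k$ holds,
\begin{equation}\label{drift}
|\Delta_k-\Delta_{k-1}-\xi_k|\le\kappa_k|\Delta_{k-1}|+\theta^2\delta^2\frac{h_k}{d_k^2}\,.
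\end{equation}
The $\xi_k$ are martingale differences, and $\|\xi_k\|_p^2\le C_p(N\delta)^{-2}h_k/d_k^3$ by~\eqref{b} and~\eqref{YZ}. Since $(N\delta)^{-1}=\theta^3\delta^2$, it follows from~\eqref{burkholder} and~\eqref{sums} that, with high probability,
\begin{equation}\label{mart}
\Big|\sum_{j\le k}\xi_j\Big|\le\frac{\theta^2\delta^2}{d_k}\qquad\text{for all }k\,.
\end{equation}

\medskip
\textit{Step 3. Summation.} Assume~\eqref{drift} and~\eqref{mart}, and suppose that $\Omega_1,\dots,\Omega_k$ hold. Put $\Sigma_j=\sum_{i\le j}\kappa_i|\Delta_{i-1}|$. Summing~\eqref{drift} and using~\eqref{sums}, we find for $j\le k$ that
\[
|\Delta_j|\le\Sigma_j+\frac{C\theta^2\delta^2}{d_j}\,,\qquad\text{hence}\qquad \Sigma_j\le(1+\kappa_j)\Sigma_{j-1}+\kappa_j\frac{C\theta^2\delta^2}{d_j}\,.
\]
By Bernoulli's inequality $1+\kappa_i\le(d_{i-1}/d_i)^{1+4\theta}$. Since $(2/\delta)^{4\theta}\to1$, it follows that $\prod_{j<i\le k}(1+\kappa_i)\le2d_j/d_k$. Iterating the bound on $\Sigma_j$ gives
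\[
|\Delta_k|\le\frac{C\theta^2\delta^2}{d_k}\Big(1+\sum_{j\le k}\kappa_j\Big)\le C\theta^2\delta\log N\le\theta\delta\,.
\]
The event $\Omega_1$ always holds, so by induction $|\Delta_k|\le\theta\delta$ for all $k\le n$.

\medskip
\textit{Step 4. Other spectral parameters.} Let $z_*=z_n-\bar x$, so that $m(z_*)=\sigma_n+\Delta_n$. From $g_a=x_a-\omega x_a^2+O(\delta^2)$ and~\eqref{critical} we get $\sigma_n=\bar x-\omega+O(\delta^2)$. Hence, with high probability,
\[
|z_*|\le C\delta^2\,,\qquad \im z_*\ge\delta^2/2\,,\qquad |m(z_*)-\bar x|\le C\delta\,.
\]
Let $\im z>0$ and $|z|\le\delta^2$. Then $|z-z_*|\le C\delta^2$, so $|z_*-\mu|\le C\delta^2|z-\mu|/\im z$ for every real $\mu$. By~\eqref{ward},
\[
|m(z)-m(z_*)|\le\frac1N\sum_j\frac{|z-z_*|}{|z-\mu_j||z_*-\mu_j|}\le\frac{C\delta^4}{\im z}\cdot\frac{|\im m(z_*)|}{\im z_*}\le\frac{C\delta^3}{\im z}\,.
\]
As $\delta\le\delta^3/\im z$, we conclude that $|m(z)-\bar x|\le CN^{3\epsilon}/(N\im z)$ with high probability. Since $\delta^2\gg N^{-2/3}$ and $\epsilon$ is arbitrarily small, Proposition~\ref{prop local} follows.\qed

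\end{document}
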